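# Morphing graph drawings on the sphere in a linear number of steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cairns proved in 1944 that two equivalent geodesic triangulations of the sphere can be deformed into each other. His proof gives an exponential algorithm, and finding an efficient one has remained open. We show that O(n) longitudinal steps suffice for every n-vertex planar graph, and that this bound is optimal. For connected graphs, the morph can be computed in time polynomial in the bit length of the input.

## 1. Introduction

A *drawing* of a simple graph on the unit sphere assigns a nonzero vector p_x ∈ ℝ³ to each vertex x. The vertex is placed at p_x/|p_x|, each edge is a great-circle arc of length less than π, and the result must be an embedding. Rescaling the vectors by positive numbers does not change the drawing. Two drawings are *equivalent* if an orientation-preserving homeomorphism of the sphere carries one to the other, preserving labels.

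A *linear step* is a family (1−t)p + tq, 0 ≤ t ≤ 1, consisting of drawings. It is *longitudinal* if all the vectors q_x − p_x are multiples of one vector a. Every vertex then moves along a meridian with poles ±a. This is the spherical analogue of a unidirectional morph in the plane.

### Previous results

In the plane, O(n) unidirectional steps suffice, are sometimes necessary, and can be found in polynomial time on a real RAM (Alamdari et al. [1]). Efficient algorithms also exist on flat tori [5, 7].

On the sphere, the best general result has been Cairns's exponential construction for triangulations [3]. Awartani and Henderson [2], Kobourov and Landis [10], and Erickson and Howard [6] treat special triangulations that can be moved into a hemisphere along one family of meridians. Erickson and Howard also give an efficient morph that allows one bend per edge.

Without bends, they leave the existence of an efficient algorithm open. They show that it would follow from their conjecture that every triangulation has a "sinkable" rotation. Luo and Luo [11] still list the problem as open in July 2026. Cerf's recent preprint [4] on the topology of the space of drawings uses Cairns's theorem as an input and gives no algorithm.

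### New results

**Theorem A.** Any two equivalent drawings of a graph G with n ≥ 3 vertices are joined by O(n) longitudinal steps. If G is connected and the coordinates are rational, a deterministic algorithm finds these steps in time polynomial in the bit length of the input. If G is disconnected, they can be found in polynomial time on a real RAM.

**Theorem B.** For infinitely many n, there are two equivalent drawings of an n-vertex triangulation that require Ω(n) linear steps, longitudinal or not.

We neither use nor decide the sinkable-rotation conjecture.

### Method

Mchedlidze, Nöllenburg and Rutter [12] extend a drawing to the outside of a prescribed convex inner face, where Tutte's theorem does not apply. They place only a skeleton explicitly, subject to local cone conditions. They separate it from the rest of the graph by a cycle of "petals" and "stamens", and fill the remaining regions using a Tutte-type theorem.

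On the sphere every face is an inner face, so the same difficulty arises. Our construction for triangulations loosely resembles theirs. Our skeleton is a contraction of the graph. A spring system places all the other vertices, and only two cone conditions per skeleton vertex need checking (Section 4). Cycles of petals and stamens then reduce connected graphs to triangulations (Section 6).

## 2. Conventions

From now on, "step" means longitudinal step. Write [a,b,c] for the determinant and e_x for the standard basis vectors of ℝ^V. A *configuration* is any map V → ℝ³. For h ∈ ℝ^V and a ∈ ℝ³, let h⊗a be the configuration x ↦ h_x a.

A *triangulation* T is a simplicial triangulation of the oriented sphere. Faces are listed counterclockwise, and drawings of T respect this orientation. The determinant of a face xyz is [p_x,p_y,p_z].

A drawing of T is *full* if all face determinants are positive, that is, all faces are convex triangles. It is *flat* if one face, the *outer face*, has negative determinant. That face is then the complement of a convex triangle containing the rest of the drawing.

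If no face has the origin in the convex hull of its three vectors, linear extension followed by radial projection defines a map φ_p from T to the sphere. We use four elementary facts.

**(F1)** A continuous family with positive face determinants that starts at a full drawing consists of full drawings. Indeed, each φ_p is a branched covering of degree one, hence a homeomorphism.

**(F2)** If p and q are full and q − p = h⊗a, then they are joined by one step. Indeed, every face determinant is affine along the segment, so (F1) applies.

**(F3)** A configuration is a drawing exactly when the ends of each edge are linearly independent and any two disjoint vertices or edges are strictly separated by a plane through the origin. These are open conditions on at most four vectors each. By standard bounds on roots of polynomials, the sufficiently small parameters η below can therefore be chosen with polynomially many bits.

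**(F4)** Call p *generic* if any three of its vectors are independent and [p_x,p_y,p_v−p_u] ≠ 0 for all distinct x,y,u,v. Three steps make any drawing generic.

To see (F4), number the vertices and put s_x = 2^x. Add η(1,s_x,s_x²) to p_x, one coordinate at a time. In each required determinant, the coefficient of η³ is either a Vandermonde determinant or

(s_y−s_x)(s_v−s_u)(s_u+s_v−s_x−s_y).

Both are nonzero.

## 3. Three lemmas

A vertex x is *balanced* in p if Σ_{y∼x} c_y p_y ∈ ℝp_x for some positive numbers c_y. Define the convex cone

K_x(p) = ℝp_x + cone{p_y : y ∼ x}.

For positive edge weights w, the Laplacian is (Lp)_x = Σ_{y∼x} w_{xy}(p_x−p_y). Rearranging this expression shows that **if (Lp)_x ∈ K_x(p), then x is balanced.**

The first lemma adapts the K₃,₃ argument of Tutte [14] and van der Holst [9].

**Lemma 1.** Let p(t), 0 ≤ t ≤ 1, be a continuous family of configurations of T, with p(0) full. Suppose that at all times:

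1. no face has the origin in the convex hull of its vectors;
2. some face has nonzero determinant;
3. every vertex is balanced.

Then every p(t) is full.

*Proof.* Otherwise let t* be the first time at which a face determinant vanishes, and put p = p(t*). By condition 2 there are adjacent faces xyz and yxz′, the first degenerate and the second not. The linear form ℓ = [p_x,p_y,·] vanishes at p_x, p_y and p_z, but not at p_{z′}. Let V⁺ and V⁻ be the sets of vertices where ℓ is positive and negative.

We claim that V⁺ induces a connected subgraph. For some η > 0 and all t slightly below t*, the drawing p(t) places V⁺ in the spherical cap {ℓ ≥ η}. Join two vertices of V⁺ by a path in this cap, and pull it back by the homeomorphism φ_{p(t)}.

By condition 1, φ_{p(t)} converges uniformly to φ_p. So for t close enough to t*, we have ℓ∘φ_p > 0 on the pulled-back path. This path is therefore covered by open stars of vertices of V⁺. Distinct vertices whose open stars meet are adjacent, which proves the claim. Likewise V⁻ is connected.

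By balance, a vertex where ℓ vanishes that has a neighbour in V⁺ ∪ V⁻ has neighbours in both sets. This applies to x and y. As T is 3-connected, there is a path from z to z′ avoiding x and y. Let Z be its maximal initial part on which ℓ vanishes. Then Z also has neighbours in both sets.

Add a vertex o inside the face xyz, adjacent to its corners. The sets {x}, {y}, Z and {o}, V⁺, V⁻ form a K₃,₃ minor in a planar graph, a contradiction. ∎

The second lemma is a form of Cairns's contraction argument [3].

**Lemma 2.** Let P be a generic full drawing of a triangulation S with at least five vertices. There is an edge uv such that merging v into u gives a triangulation S/uv, of which the restriction of P is a full drawing.

*Proof.* There are two nonadjacent vertices of degree at most five. Otherwise such vertices would form a clique, of size at most four. The identity Σ(6−deg x) = 12 would then force four pairwise adjacent vertices of degree three, so S = K₄.

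Suppose P_v is not in the cone spanned by the neighbours of v. By Farkas's lemma, some open hemisphere contains v and misses its link, so it lies in the open star of v.

This cannot happen at two nonadjacent vertices. Their open stars are disjoint, so the two hemispheres would be opposite. All the other vertices would then lie on one great circle, contrary to genericity.

Hence some vertex v of degree at most five has P_v in the cone of its neighbours. By Carathéodory's theorem and genericity, P_v is a positive combination of three neighbours x,y,z. The edges vx, vy, vz divide the star into three sectors, each with angle less than π at v.

We triangulate the star without using v. Suppose its boundary has a convex corner w ∉ {x,y,z}. The two triangles on vw then form a convex quadrilateral. Flip vw, cut off the resulting ear at w, and repeat.

When this stops, every corner other than x,y,z is reflex. Each sector lies in an open hemisphere, so it can be viewed as a plane polygon. It has only three convex corners and therefore lies in their convex hull. The whole remaining polygon thus lies in the triangle xyz. It too is a simple plane polygon, and can be triangulated by diagonals.

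Every triangulation of a polygon with at most five corners is a fan from some corner u. This gives the required drawing of S/uv. There are no parallel edges, because the short arc between two points is unique. ∎

**Lemma 3.** Let L be the Laplacian of a connected graph with positive weights w, and let R be a nonempty set of vertices. Suppose h vanishes on R, and outside R

Lh = Σ_{edges xy} f_{xy}(e_x−e_y).

Then max |h| ≤ Σ |f_{xy}|/w_{xy}.

*Proof.* The solution is unique and linear in f, so it suffices to treat a single term e_x−e_y. Identify R to one vertex. The equation then holds there too, since both sides have sum zero.

By the maximum principle, all values of h, including 0, lie between h_y and h_x. Finally,

w_{xy}(h_x−h_y)² ≤ hᵀLh = h_x−h_y. ∎

## 4. Moving a triangulation into a hemisphere

**Proposition 4.** A full drawing of an n-vertex triangulation T can be made flat in at most 6n steps, computable in polynomial time.

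### 4.1 Skeletons and constants

Use (F4) to reach a generic drawing P. Scale it by a common factor so that all |P_x| ≤ 1. Repeated use of Lemma 2 gives triangulations

T = S_n, S_{n−1}, …, S₄,

which we call *skeletons*. Each is drawn fully by the restriction of P.

For a skeleton S, the *cluster* of a vertex u consists of u and all vertices of T merged into it. Let P^S be the configuration of T that puts this whole cluster at P_u. By induction on the contractions:

- Each face of T maps onto a face, edge or vertex of S.
- Each face f of S is the image of exactly one face f̂ of T, with the same orientation.
- Each edge of S is the image of an edge of T.

When uv is contracted, choose an edge ij of T with i in the cluster of u and j in the cluster of v. Call ij *heavy* in all later skeletons. The heavy edges form a spanning tree of each cluster.

Name the vertices of S₄ as 1,2,3,4, with 123 a face, and put

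c = θP₁ + θ²P₂ + θ³P₃ + (1−θ−θ²−θ³)P₄.

Choose the integer θ ∈ [1,3n²] so that [P_x,P_y,c] ≠ 0 for all x ≠ y. This is possible because each pair excludes at most three values.

Let δ be the minimum of 1 and the absolute values of these determinants and of those in (F4). Write O*(s) for a quantity whose entries are bounded by (n/δ)^C s, with C an absolute constant. Set

ε = (δ/n)^{C₀},

where the absolute integer constant C₀ is large enough that every O*(ε) error below is less than δ/10. Only finitely many exponents C occur, and none depends on C₀.

### 4.2 The invariant

A vector a *enters* the face xyz of S at x if

[P_x,P_y,a] > 0 and [P_x,a,P_z] > 0.

Call a *transversal* to S if [P_x,P_y,a] ≠ 0 for every edge xy. Then a and −a each enter exactly one face at every vertex.

If a enters f at x, the *top* of the cluster of x is the vertex of f̂ in that cluster. Define the *bottom* in the same way using −a. The two may coincide. Tops and bottoms are called *hosts*. Put

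σ = Σ_{clusters} (e_top − e_bottom).

Let L be the Laplacian of T with weight ε on every edge and an additional weight 1/ε on the heavy edges of S. We maintain the following.

**Invariant I(S,a).** The current drawing p of T is full, and

p = P^S + O*(ε),  Lp = σ⊗a + r,  (1)

where r = O*(ε) vanishes outside the bottoms.

Informally, each cluster is a stiff network of springs, pulled in directions ±a at its hosts.

Initially I(T,c) holds with p = P. Every vertex is both a top and a bottom, so σ = 0, and LP = O*(ε).

### 4.3 One round

A round passes from I(S,a) to I(S′,a′). There are two kinds.

- In an *ordinary round*, S′ = S/uv, a′ = P_v−P_u and d = e_j−e_i, where ij is the chosen edge. Genericity makes a′ transversal to S′.
- In the *last round*, S′ = S = S₄, a′ = c and d = 0.

"Old" refers to (S,a) and "new" to (S′,a′). Let σ′ be the new version of σ. Keep L for the old Laplacian, and put L_λ = L + λddᵀ. In an ordinary round this adds λ to the weight of ij.

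For 0 ≤ τ ≤ 1, obtain Q^τ from P^S by moving the cluster of v to P_u + τa′. Thus Q¹ = P^S and Q⁰ = P^{S′}. In the last round put Q^τ = P^S.

**Claim 1.** In an ordinary round, the new top of the merged cluster lies in the old cluster of v, and its new bottom lies in the old cluster of u. Consequently, in every round, σ′−d has sum zero on each old cluster.

*Proof.* A face uxy of S′ comes from a face uxy or vxy of S. The determinants that decide whether ±a′ enters it are unchanged when P_u is replaced by P_v = P_u+a′.

Modulo P_u we have a′ ≡ P_v. So a′ points along the edge uv and enters no face of S at u. The face defining the top therefore comes from vxy.

Similarly −a′ ≡ P_u modulo P_v, so −a′ enters no face of S at v. The face defining the bottom therefore comes from uxy. ∎

**Claim 2.** Let q = Q^τ + O*(ε). Then q satisfies conditions 1 and 2 of Lemma 1. At a new top x, the cone K_x(q) contains every vector a′+O*(ε). At a new bottom it contains every vector −a′+O*(ε). If τ = 1, the same holds for the old hosts and ±a.

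*Proof.* Consider a face of S that survives in S′. Its determinant in Q^τ is affine in τ and at least δ at both ends, hence at least δ throughout. A face that does not survive stays inside its original triangle P_uP_vP_x.

A triangle with determinant at least δ and corners of norm at most 1 has distance at least δ/4 from the origin. Each face of T maps into one of these triangles. This gives conditions 1 and 2.

Let xyz be the face f̂ defining a new top x. The three determinants

[Q^τ_x,Q^τ_y,Q^τ_z],  [Q^τ_x,Q^τ_y,a′],  [Q^τ_x,a′,Q^τ_z]  (2)

are at least δ, since the last two do not depend on τ. They remain positive after O*(ε) perturbations. By Cramer's rule, a′+O*(ε) is then a combination of q_x, q_y, q_z with positive coefficients on q_y and q_z. The other cases are identical. ∎

**Target configurations.** For 1 ≤ λ ≤ 1/ε, define q^λ by the following Dirichlet problem:

- q^λ_x = P^{S′}_x at each new bottom x;
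- (L_λq^λ)_x = σ′_x a′ at every other vertex.

**Claim 3.** Uniformly in λ,

q^λ = Q^{1/λ} + O*(ε),  L_λq^λ = σ′⊗a′ + r′,  (3)

where r′ = O*(ε) vanishes outside the new bottoms.

*Proof.* In Q^{1/λ}, the old heavy edges have length zero. In an ordinary round, the edge ij has vector a′/λ. Hence in either kind of round

L_λQ^{1/λ} = d⊗a′ + O*(ε).

By Claim 1, the difference q^λ−Q^{1/λ} vanishes at the new bottoms. Elsewhere its image under L_λ is

(σ′−d)⊗a′ + O*(ε).

Again by Claim 1, the first term is the boundary of a flow of size O*(1) on old heavy edges. These have weight at least 1/ε. The second term can be routed to the new bottoms along the spanning trees of the new clusters, whose edges have weight at least 1. Lemma 3, applied to each coordinate, gives the first assertion.

Now sum L_λq^λ over a new cluster. Its internal edges cancel, and the edges leaving it have weight ε. So the sum is O*(ε). Since σ′ has sum zero on the cluster, this sum is the value of r′ at its unique bottom. ∎

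**A test for balance.** Suppose q = P^S + O*(ε) and

L_λq = s(σ⊗a + ρ) + t(σ′⊗a′ + ρ′),  (4)

where λ,s,t ≥ 0, and ρ and ρ′ are O*(ε) and supported on the old and new hosts respectively. Then every vertex is balanced in q.

Indeed, the value of σ⊗a+ρ at x is zero if x is not an old host, and ±a+O*(ε) if x is exactly one of top and bottom. If x is both, write the value as a + (−a+O*(ε)). In each case it lies in the convex cone K_x(q), by Claim 2. The same holds for the new term.

**The motion.** Each of the following phases is a continuous family to which Lemma 1 applies. Its endpoints are therefore full drawings, and (F2) converts it into the stated number of steps.

*Phase 1: introduce the new forces (one step).* Put g = p_j−p_i in an ordinary round and g = c in the last round. In both cases g = a′+O*(ε) and L_t p = Lp + t d⊗g.

For 0 ≤ t ≤ 1, solve L_t h^t = t(σ′−d), with h^t vanishing at one fixed vertex. Claim 1 and Lemma 3 give h^t = O*(ε). The family p^t = p + h^t⊗g starts at p and satisfies

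L_t p^t = Lp + t σ′⊗g.

By (1), this has the form (4), with s = 1 and ρ′ = σ′⊗(g−a′).

*Phase 2: correct the small errors (three steps).* Solve L₁k = σ, with k vanishing at one fixed vertex. Since σ has sum zero on each old cluster, Lemma 3 gives k = O*(ε).

Both p¹ and q¹+k⊗a equal P^S+O*(ε), and both satisfy (4) with λ = s = t = 1. Move linearly from the first to the second, one Cartesian coordinate at a time. Since L₁ acts on each coordinate separately, both properties persist.

*Phase 3: remove the old forces (one step).* Follow q¹ + s k⊗a as s decreases from 1 to 0. By (3), this satisfies (4) with λ = t = 1 and ρ = 0. The last round ends here, with I(S₄,c).

*Phase 4: contract (one step, ordinary rounds only).* Follow q^λ as λ increases from 1 to 1/ε. By (3) and Claim 2, every vertex stays balanced.

The difference q^λ−q¹ vanishes at the new bottoms, and elsewhere

L_λ(q^λ−q¹) = −(λ−1) d⊗(q¹_j−q¹_i).

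By uniqueness for the Dirichlet problem, this difference has the form h⊗(q¹_j−q¹_i), as (F2) requires. (That changing one weight moves all vertices in parallel was used for planar and toroidal morphs in [5, 7].)

Finally, L_{1/ε} is the Laplacian associated with S′, and Q^ε = P^{S′}+O*(ε). So (3) gives I(S′,a′).

The configuration that ends a round is defined directly from P, ε and the contraction sequence. It does not depend on earlier drawings. **Neither the errors nor the bit lengths accumulate over the rounds.**

### 4.4 Opening a face

We now have I(S₄,c). We show that the translation

p(t)_x = p_x − tc,  0 ≤ t ≤ 1,

is a step ending in a flat drawing.

The origin is interior to the tetrahedron P₁P₂P₃P₄. Hence −P₄ is a positive combination of P₁, P₂, P₃, and so is c. Let x₁x₂x₃ be the face of T over 123. Its vertices are the tops of clusters 1, 2 and 3.

Insert a stationary vertex o at c, adjacent to x₁, x₂ and x₃. This gives a triangulation T⁺ whose drawing is full at t = 0. The three faces at o keep constant positive determinants.

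Let Δ ≥ δ be the sum of the four face determinants of S₄. After translating S₄ by −tc, the determinant of a face equals Δ times the barycentric coordinate of tc at the opposite vertex. By the definition of c, the three faces containing vertex 4 have determinant at least δ throughout. The face 123 has determinant at most −2δ at t = 1.

Every face of T other than x₁x₂x₃ maps into a face containing vertex 4. So conditions 1 and 2 of Lemma 1 hold for T⁺, as in Claim 2.

The last two determinants in (2), with a′ = c, are unchanged by the translation. Thus the cone statement of Claim 2 persists for all four bottoms and for the top of cluster 4, since their defining faces contain vertex 4.

We have Lp(t) = Lp, so all vertices of T other than x₁, x₂, x₃ are balanced. At x = x_m, the vector (Lp)_x − c is zero, or is −c+O*(ε) if x is also a bottom. It therefore lies in the cone K_x(p(t)) taken in T. Hence x is balanced in T⁺, with weight 1 on o.

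Finally, write c = Σ α_m p_{x_m} with all α_m > 0. Then Σ α_m p(t)_{x_m} ∈ ℝc, so o is balanced.

By Lemma 1, the drawing of T⁺ stays full. Deleting o gives a step for T, and at its end the face x₁x₂x₃ has negative determinant.

The total is 3 + 6(n−4) + 5 + 1 ≤ 6n steps. The number ε has polynomially many bits. Each endpoint of a step is obtained from P and ε by solving a bounded number of linear systems of size at most n. This proves Proposition 4. ∎

## 5. Morphing between full drawings

We use two published results.

**Floater's theorem [8].** Map the boundary vertices of a triangulated disc, in order, to the corners of a strictly convex plane polygon. Give each interior vertex positive weights on its neighbours, not necessarily symmetric. The unique placement in which every interior vertex is the weighted average of its neighbours is a straight-line embedding.

**Effective Steinitz theorem [13].** Given a 3-connected planar graph with n vertices, one can compute in polynomial time a convex polytope with that graph and with integer coordinates of O(n) bits.

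We translate the polytope so that the origin is interior. Embeddings of 3-connected planar graphs are unique up to reflection, so we may assume it has the required orientation.

**Proposition 5.** Any two full drawings of T are joined by 14n + O(1) steps, computable in polynomial time. A full drawing can also be made flat, with any prescribed outer face, in O(n) steps and polynomial time.

*Proof.* We pass through a polytope, as proposed in [6]. Let Π be a polytope for T. Its vertex vectors form a full drawing.

*From Π to a flat drawing with any outer face f.* Let a be 1+η times the centroid of f. For small η > 0, this point is beyond the plane of f and beneath all other facet planes. Insert a stationary vertex at a into f, and translate Π by −ta. All faces of the enlarged triangulation keep positive determinants, so this is a step by (F1). It ends with f as the outer face.

*Between flat drawings with the same outer face.* A linear map of positive determinant takes the first outer triangle to the second. By Gaussian elimination, it is a product of boundedly many elementary shears and positive scalings of one coordinate. Each factor is one step.

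Now rescale all vectors into the plane of the common outer triangle. In each drawing, write every interior vertex as a positive weighted average of its neighbours. Weights of polynomial bit length are obtained by expressing the negative of each incident edge vector as a nonnegative combination of two others, and adding these relations.

Replace the first drawing's weights by the second's, one vertex at a time. This is a variant of the method of Erickson and Lin [7]. By Floater's theorem, each of these systems gives an embedding.

Consecutive systems differ in one row, so their solutions differ by h⊗a for some h and a. Add a fixed vertex in the outer face, at the negative of the sum of its corners. Both drawings become full, and (F2) applies. This takes n−3 steps.

Together with Proposition 4, these two constructions join any full drawing to Π in 7n + O(1) steps. Both assertions follow. ∎

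## 6. General graphs

**Lemma 6.** After three steps, any drawing of a graph extends to a full drawing of a triangulation with four extra vertices. The extension takes polynomial time.

*Proof.* Apply (F4). Add four vectors whose convex hull has the origin in its interior, keeping every three vectors independent. Then add noncrossing short arcs between vertices until no more can be added.

Suppose some vertex v has an angular gap greater than π, or is isolated. Choose an open hemisphere H that has v on its boundary and meets no edge at v. By the choice of the four extra vectors, H contains a vertex.

Project H centrally to the plane so that arcs towards v become upward vertical rays. Every edge meeting H becomes a nonvertical segment or ray with an endpoint at a vertex.

Some vertex has nothing above it. To find one, take the highest point of the drawing on the vertical line through any vertex. If that point is interior to an edge, follow the edge towards an endpoint in H. Either we reach the endpoint with nothing above it, or there is a first vertical line on which something lies above the edge. In the latter case, the highest point on that line is a vertex.

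This vertex can be joined to v, contradicting maximality. So all angles are less than π. A face with this property is a convex polygon, since shortest paths between its interior points cannot touch its boundary. By maximality, every face is a triangle. ∎

**Proof of Theorem A for connected G.** Following the shell construction of [12], we line each face of G with a cycle of new vertices.

- For each side of each edge uv, add a *petal* adjacent to u and v. Place the two petals at p_u + p_v ± η²(p_u×p_v).
- For each angle between consecutive edges at a vertex v, choose rational tangent directions s and s′ that divide it into three angles less than π. Add two *stamens* adjacent to v, at p_v+ηs and p_v+ηs′. A vertex of degree one has a single angle, of size 2π.
- In each face, join the new vertices in the order of the boundary walk. Call the resulting cycle a *rim*.

For small η this is a drawing. The new triangles at a vertex v of G occupy disjoint angular sectors at v. As η → 0, each new triangle shrinks to a vertex, a half-edge or an edge of G. Two triangles with no common vertex of G can therefore come close only at the midpoint of an edge. There they either lie on opposite sides of the edge, or occupy disjoint sectors at their common petal.

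The resulting embedded graph G⁺ is simple, has O(n) vertices, and depends only on the embedding of G. Its faces are triangles and regions bounded by the pairwise disjoint rims. Every face boundary is a simple cycle, and any two meet in at most one vertex or one edge. By this standard criterion, G⁺ is 3-connected. Fix a polytope Π for G⁺.

Given either input drawing, build G⁺ and extend it to a full triangulation T by Lemma 6. The triangulation T may depend on the input drawing. Each face of G⁺ is now a triangulated disc. Draw this disc in the corresponding facet of Π by Floater's theorem, with unit weights. Radial projection gives another full drawing of T.

Proposition 5 joins these two drawings of T in O(n) steps. Restricted to G, the morph ends at the drawing given by Π, which is the same for both inputs. Follow the first morph by the reverse of the second.

The algorithm composes a bounded number of polynomial-time stages, so its bit complexity is polynomial.

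**Proof for disconnected G.** We use Theorem 1 of [1]: two topologically equivalent straight-line drawings in the plane (same faces, outer face and nesting of components) are joined by O(n) unidirectional morphs, computable in O(n³) real-RAM time.

Fix a face F of G. Apply Lemma 6 to each input drawing. By Proposition 5, make each triangulation flat with its outer face inside F. A linear map of positive determinant, costing O(1) steps, moves it into the northern hemisphere.

Project to the plane at height 1 and delete the added vertices and edges. The two plane drawings of G are topologically equivalent, with outer face F, so the quoted theorem applies. Each unidirectional morph in this plane is a longitudinal step. ∎

## 7. The lower bound

The proof adapts the planar winding argument of [1], using a cross-ratio to measure the winding.

**Proof of Theorem B.** Identify the plane at height −1 with ℂ. For 1 ≤ s ≤ m and k ∈ ℤ/3, put a vertex x_{s,k} at

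4^s exp(i(sα + 2πk/3)).

Join x_{s,k} to x_{s,k+1} and, if s < m, to x_{s+1,k} and x_{s+1,k−1}. Join the south pole u to the first triangle and the north pole v to the last. This is a triangulation with n = 3m+2 vertices.

For α = π/3, each pair of consecutive triangles forms the usual plane drawing of an octahedron. All these pairs are similar. Hence there is a constant β > 0, independent of m, such that every α ∈ [π/3, π/3+β] gives a drawing. Take the two drawings at the ends of this interval. They are equivalent.

For any drawing of this graph, identify the sphere with the Riemann sphere, and apply a Möbius transformation sending u to 0 and v to ∞. Let Φ be the total change of argument along the drawn path x_{1,0}, x_{2,0}, …, x_{m,0}.

The transformation is unique up to a complex factor, so Φ is well defined. It varies continuously during a morph. Its values on our two drawings differ by (m−1)β.

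Modulo 2π, Φ is the argument of a cross-ratio of u, v, x_{1,0} and x_{m,0}. Thus Φ ∈ πℤ exactly when these four points of the sphere are coplanar.

During one linear step, the set of times at which this happens is semialgebraic, with a description of bounded size and degree. It therefore has at most C connected components, for an absolute constant C. On each component Φ is constant.

So Φ takes at most C values in πℤ during the step, and changes by at most (C+1)π. Any morph between the two drawings needs at least

(m−1)β / ((C+1)π) = Ω(n)

linear steps. ∎
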